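\documentclass[aps,pra,preprint,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Gravitational constant and Lovelock couplings as charges absorbed by a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairs of scalar and gauge fields turn the gravitational constant and other couplings into conserved charges, and the resulting first law compares stationary black holes with different fixed values of these charges. We couple the gauge fields to charged null dust and solve the spherically symmetric problem exactly for Lovelock gravity of any order in any dimension $D\ge4$. The mass and all the couplings, including $G$, become arbitrary functions of advanced time. The quasi-local ADT mass is integrable at every radius and time, and an extended first law and a Smarr formula hold without stationarity. The horizon potentials obey an Ohm's law, whose resistance matrix we obtain in closed form. In Einstein gravity a horizon of area $\mathcal A$ has resistance $(D-1)G\mathcal A/[8\pi(D-2)]$ for the charge $G^{-1}$, and the second law holds. If a higher Lovelock coupling is also carried, the matrix is indefinite, and we prove that dust of non-negative density can lower the Wald entropy of every regular static AdS black hole.
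\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The first law of black hole mechanics has two versions. One compares neighbouring stationary solutions~\cite{BCH}. The other follows a single black hole as it absorbs energy and charge~\cite{GaoWald}, and it is this version that connects the first law to the second. The comparison version has been extended to variations of the cosmological constant and of the Lovelock couplings~\cite{KRT1,KRT2}. Such variations acquire a field-theoretic meaning when each coupling is the charge of an auxiliary gauge field~\cite{Chernyavsky,Meessen,HajianTekin}. Kim and Nam~\cite{KimNam} applied this idea to the gravitational constant. For the four-dimensional Schwarzschild--anti-de Sitter (AdS) black hole, they identified $G^{-1}$ as a quasi-local Abbott--Deser--Tekin (ADT) charge and derived
\begin{equation}
\label{eq:KN}
\delta M=T\delta S+\Phi\,\delta G^{-1}-V\delta P,\qquad M=TS+\Phi G^{-1}-PV .
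\end{equation}

For stationary black holes, the construction now covers general covariant Lagrangians, with a universal Smarr formula~\cite{HTU} and covariant expressions for the conjugate potentials~\cite{Xiao,Mou}. In all these works the couplings are constant on each solution. Kim and Nam point out that nothing in their action can carry $G^{-1}$, and the dynamical completion of Ref.~\cite{HajianTekin26} also leaves the couplings in the field equations constant. Processes that do change a coupling have been studied in other settings. Charged membranes~\cite{Teitelboim,BrownTeitelboim} and slowly rolling scalars~\cite{GKT} change the cosmological constant. Thin walls that change $G$ were introduced by Bunster and Gomberoff~\cite{BunsterGomberoff}, who secured the second law by letting the scale of length jump across the wall, and were later used by Kaloper~\cite{Kaloper}. Exact null-dust solutions of Lovelock gravity are known for fixed couplings~\cite{Cai,Maeda}. It remains to find how a black hole responds when the charges of the scalar--gauge formulation flow into it at a finite rate, and whether the second law survives.

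In this paper, we answer both questions for Lovelock gravity by adding charged null dust to the scalar--gauge action. We find the exact spherical solution in which the mass and all the couplings depend arbitrarily on time, and derive its charges, first law and Smarr formula. Equation~\eqref{eq:KN} is the quasi-static limit of the four-dimensional Einstein case. At a finite rate there is also a Joule term, which distinguishes between the couplings although the comparison law treats them alike. The second law holds for all dust of non-negative density if only $G^{-1}$ and $P$ are carried, and fails if a higher Lovelock coupling is carried as well.

Section~\ref{sec:charges} gives the action, the exact solution and its ADT charges. Section~\ref{sec:first} derives the time-dependent first law, the Smarr formula and the resistance matrix. Section~\ref{sec:second} treats the second law, and Sec.~\ref{sec:conclusion} discusses the results and their limits.

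\section{Quasi-local charges with charged null dust}
\label{sec:charges}

Let $D=n+2\ge4$ and $1\le K\le D/2$. The Lovelock densities~\cite{Lovelock} are
\begin{equation}
\mathcal L_k=2^{-k}\delta^{\mu_1\cdots\mu_{2k}}_{\nu_1\cdots\nu_{2k}}
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2k-1}\nu_{2k}}{}_{\mu_{2k-1}\mu_{2k}},
\end{equation}
so that $\mathcal L_0=1$ and $\mathcal L_1=R$. With sums running over $0\le k\le K$, we consider the action
\begin{align}
I={}&\int\dd^Dx\sqrt{-g}\,\sum_k\alpha_k\left(\mathcal L_k-\nabla_\mu A_k^\mu\right)\nonumber\\
&-\int\dd^Dx\sqrt{-g}\left[\frac12\rho\,\nabla^\mu w\nabla_\mu w+\sum_kA_k^\mu\nabla_\mu q_k(w)\right].
\label{eq:action}
\end{align}
The first line contains one scalar--gauge pair $(\alpha_k,A_k^\mu)$ for each coupling~\cite{HajianTekin}. For $D=4$ and $K=1$ it is the action of Ref.~\cite{KimNam}. We follow that reference in writing
\begin{equation}
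\label{eq:dictionary}
\alpha_1=\frac1{16\pi G},\qquad \alpha_0=\frac{\Lambda}{8\pi G}=-P,
\end{equation}
so $\Lambda>0$ corresponds to AdS. The second line describes null dust~\cite{BicakKuchar} with wave fronts $w=\text{const}$, and the given functions $q_k$ specify its charges. Both lines are invariant, up to boundary terms, under $A_k^\mu\to A_k^\mu+\nabla_\nu\lambda_k^{\mu\nu}$ with antisymmetric $\lambda_k^{\mu\nu}$.

The field equations are
\begin{gather}
\nabla_\mu(\alpha_k-q_k)=0,\qquad \nabla_\mu A_k^\mu=\mathcal L_k,\label{eq:gauss}\\
\nabla^\mu w\nabla_\mu w=0,\qquad \nabla_\mu(\rho\nabla^\mu w)=-\sum_k\frac{\dd q_k}{\dd w}\mathcal L_k,\label{eq:dust}\\
2\mathcal E_{\mu\nu}=T_{\mu\nu}\equiv\rho\nabla_\mu w\nabla_\nu w,\label{eq:metriceq}
\end{gather}
where
\begin{equation}
\label{eq:E}
\mathcal E^\mu{}_\nu=\sum_k\Big[-\frac{\alpha_k}{2^{k+1}}\,\delta^{\mu\,\cdots}_{\nu\,\cdots}\underbrace{R\cdots R}_{k}
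+\frac{k}{2^{k-1}}\,\delta^{\mu\sigma\,\cdots}_{\nu\lambda\,\cdots}\nabla^\lambda\nabla_\sigma\alpha_k\underbrace{R\cdots R}_{k-1}\Big].
\end{equation}
The Riemann tensors are contracted as in $\mathcal L_k$. The gauge fields drop out of Eq.~\eqref{eq:metriceq}, since their contribution is proportional to $\nabla_\mu(\alpha_k-q_k)$. The first equation in \eqref{eq:gauss} is a Gauss law: $\alpha_k$ changes between two points by the charge of the dust between them. The null energy condition is $\rho\ge0$. Diffeomorphism invariance gives the off-shell identity
\begin{equation}
\label{eq:bianchi}
2\nabla^\mu\mathcal E_{\mu\nu}=-\sum_k\mathcal L_k\nabla_\nu\alpha_k .
\end{equation}

Now take $\dd s^2=g_{ab}\dd x^a\dd x^b+r^2\dd\Omega_n^2$, where $a,b$ are two-dimensional indices and $i,j$ will denote sphere indices. Let $\Omega$ be the area of the unit $n$-sphere, and define
\begin{equation}
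\psi=\frac{1-\nabla^ar\nabla_ar}{r^2},\qquad X_k=\frac{\nabla^ar\nabla_a\alpha_k}{r},\qquad
m_k=n+2-2k,\qquad c_k=\frac{n!}{m_k!}.
\end{equation}
Then $R^{ij}{}_{i'j'}=\psi\,\delta^{ij}_{i'j'}$, $R^{ai}{}_{bj}=-r^{-1}\nabla^a\nabla_br\,\delta^i_j$ and $\nabla^i\nabla_j\alpha_k=X_k\delta^i_j$. In $\mathcal E^a{}_b$, the generalized delta has room for at most one more pair of two-dimensional indices. This pair sits on a Hessian and produces $Y^a{}_b[\varphi]=\delta^a_b\nabla^c\nabla_c\varphi-\nabla^a\nabla_b\varphi$ with $\varphi=r$ or $\alpha_k$. Tracing $s$ pairs of sphere indices gives $n!/(n-s)!$. Hence
\begin{align}
\mathcal E^a{}_b&=\sum_kc_k\Big\{\Big[km_k\psi^{k-1}X_k-\tfrac12m_k(m_k-1)\alpha_k\psi^k\Big]\delta^a_b+k\psi^{k-1}Y^a{}_b[\alpha_k]\Big\}+\frac Ur\,Y^a{}_b[r],\label{eq:Eab}\\
U&=\sum_kkc_k\left[m_k\alpha_k\psi^{k-1}-2(k-1)\psi^{k-2}X_k\right].\nonumber
\end{align}

For ingoing dust, we use an advanced time $v$ with $w=w(v)$, and assume that $r$ is a coordinate along the rays, so $g_{ab}\dd x^a\dd x^b=-fN^2\dd v^2+2N\dd v\dd r$. A dot denotes $\partial_v$ and a prime denotes $\partial_r$. The Gauss law gives $\alpha_k=\alpha_k(v)$, and Eq.~\eqref{eq:Eab} gives $\mathcal E_{rr}=UN'/(rN)$. On the non-degenerate branch $U\ne0$, the $rr$ equation forces $N=N(v)$, which we absorb into $v$. Thus
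\begin{equation}
\label{eq:metric}
\dd s^2=-f(v,r)\dd v^2+2\dd v\dd r+r^2\dd\Omega_n^2,\qquad f=1-r^2\psi .
\end{equation}
The non-zero two-dimensional Hessians are
\begin{equation}
\nabla^v\nabla_vr=\nabla^r\nabla_rr=\frac{f'}2,\qquad \nabla^r\nabla_vr=\frac{\dot f}2,\qquad
\nabla^r\nabla_v\alpha_k=\ddot\alpha_k-\frac{f'}2\dot\alpha_k,
\end{equation}
and $X_k=\dot\alpha_k/r$. We introduce the polynomials
\begin{equation}
h=\sum_kc_km_k\alpha_k\psi^k,\quad u=\partial_\psi h,\quad p=\sum_kkc_k\alpha_k\psi^{k-1},\quad \hat p=\sum_kkc_k\dot\alpha_k\psi^{k-1},
\end{equation}
and the functions
\begin{equation}
\label{eq:Psi}
\Psi_k(v,r)=\Omega c_k\,\partial_r\big(r^{n+2}\psi^k\big)=\Omega c_k\big(m_kr^{n+1}\psi^k-kr^n\psi^{k-1}f'\big).
\end{equation}
Using $f'=-2r\psi-r^2\psi'$ and $\dot f=-r^2\dot\psi$ in Eq.~\eqref{eq:Eab}, we find
\begin{align}
2r^n\mathcal E^v{}_v=2r^n\mathcal E^r{}_r&=-\partial_r\big(r^{n+1}h-2r^n\hat p\big),\label{eq:Evv}\\
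2r^n\mathcal E^r{}_v&=\partial_v\big(r^{n+1}h-2r^n\hat p\big)-\frac1\Omega\sum_k\Psi_k\dot\alpha_k .\label{eq:Erv}
\end{align}
The same counting of indices gives
\begin{align}
\mathcal L_k&=c_k\Big[m_k(m_k-1)\psi^k-2km_k\psi^{k-1}\frac{f'}r-k\psi^{k-1}f''+k(k-1)\psi^{k-2}\frac{f'^2}{r^2}\Big]
=\frac{\Psi_k'}{\Omega r^n}.\label{eq:Lk}
\end{align}
As a check, the last equality also follows from inserting Eqs.~\eqref{eq:Evv} and \eqref{eq:Erv} into the $v$ component of Eq.~\eqref{eq:bianchi}.

Since $T^v{}_v=0$ and $T^r{}_v=T_{vv}$, the equations integrate to
\begin{align}
&\Omega\left[r^{n+1}h(\psi)-2r^n\hat p(\psi)\right]=M(v),\label{eq:master}\\
&\mathcal F(v,r)\equiv\Omega r^nT_{vv}=\dot M-\sum_k\Psi_k\dot\alpha_k,\label{eq:flux}\\
&\Omega r^nA_k^r=\Psi_k(v,r)+C_k(v),\label{eq:A}
\end{align}
in the gauge where $A_k^r$ is the only component. The functions $C_k(v)$ are the residual gauge freedom.

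Conversely, choose any smooth functions $M(v)$ and $\alpha_k(v)$, and a simple root $\psi$ of Eq.~\eqref{eq:master}. Set $w=v$ and $q_k(w)=\alpha_k(w)$, and define $\rho$ by Eq.~\eqref{eq:flux}. The second equation in \eqref{eq:dust} is then the $r$ derivative of Eq.~\eqref{eq:flux}. By Eq.~\eqref{eq:bianchi}, the tensor $2\mathcal E_{\mu\nu}-T_{\mu\nu}$ is conserved. Its $ab$ components vanish and $\nabla_ar\neq0$, so its sphere components vanish too. Therefore Eqs.~\eqref{eq:metric} and \eqref{eq:master}--\eqref{eq:A} are the general solution on this branch. For constant couplings they reduce to the known Lovelock--Vaidya solution~\cite{Cai,Maeda}.

We next evaluate the charges. As in Gauss's law, these are the surface integrals of the source-free theory, which is the first line of Eq.~\eqref{eq:action}. Let $\mathcal P^{\mu\nu\sigma\lambda}=\sum_k\alpha_k\,\partial\mathcal L_k/\partial R_{\mu\nu\sigma\lambda}$. The surface term and the off-shell Noether potential are~\cite{IyerWald,KimNam}
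\begin{align}
\Theta^\mu&=2\sqrt{-g}\left(\mathcal P^{\mu\nu\sigma\lambda}\nabla_\lambda\delta g_{\nu\sigma}-\nabla_\lambda\mathcal P^{\mu\nu\sigma\lambda}\delta g_{\nu\sigma}\right)-\sum_k\alpha_k\,\delta\big(\sqrt{-g}A_k^\mu\big),\\
K_{\rm N}^{\mu\nu}&=-\sqrt{-g}\Big[2\mathcal P^{\mu\nu\sigma\lambda}\nabla_\sigma\xi_\lambda+4\xi_\sigma\nabla_\lambda\mathcal P^{\mu\nu\sigma\lambda}+\sum_k\alpha_k\big(2A_k^{[\mu}\xi^{\nu]}+\lambda_k^{\mu\nu}\big)\Big].
\end{align}
The quasi-local ADT charge on a sphere of fixed $(v,r)$ is defined by~\cite{KKY}
\begin{equation}
\label{eq:ADT}
\delta Q=\oint\left(\delta K_{\rm N}^{vr}+2\xi^{[v}\Theta^{r]}\right),
\end{equation}
where the integral is over the angles and $\delta$ varies the solution at fixed coordinates. Taking $\xi=0$ and a single global gauge parameter $\lambda_k^{vr}=-1/(\Omega r^n)$ gives
\begin{equation}
\label{eq:Qk}
Q_k=\alpha_k(v).
\end{equation}

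For the mass we take $\xi=\partial_v$ and use the same integral, although $\xi$ need not be a Killing vector. The components required are
\begin{equation}
\mathcal P^{abcd}=p\,g^{a[c}g^{d]b},\qquad 2\sum_i\mathcal P^{ri}{}_{ri}=r^{1-n}\partial_r(r^np).
\end{equation}
Each $\partial\mathcal L_k/\partial R_{\mu\nu\sigma\lambda}$ is divergence-free. Hence $\nabla_\lambda\mathcal P^{\mu\nu\sigma\lambda}=\hat{\mathcal P}^{\mu\nu\sigma\lambda}\nabla_\lambda v$, where the hat replaces $\alpha_k$ by $\dot\alpha_k$. With $\nabla^{[v}\xi^{r]}=-f'/2$, we obtain
\begin{equation}
\label{eq:KNint}
\oint K_{\rm N}^{vr}=\Omega r^n(pf'-2\hat p)+\sum_k\alpha_k(\Psi_k+C_k)=M+\sum_k\alpha_kC_k ,
\end{equation}
because $\sum_k\alpha_k\Psi_k=\Omega(r^{n+1}h-r^npf')$. The metric variation is $\delta g_{\mu\nu}=-\delta f\,\nabla_\mu v\nabla_\nu v$, so the $\nabla\mathcal P$ term in $\Theta^\mu$ vanishes by antisymmetry. Using $\nabla_i\nabla_jv=g_{ij}/r$ and $\nabla_a\nabla_bv\propto\nabla_av\nabla_bv$, we get
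\begin{equation}
\label{eq:Thetaint}
\oint\Theta^r=-\Omega\,\partial_r(r^np\,\delta f)-\sum_k\alpha_k\,\delta(\Psi_k+C_k)=-\sum_k\alpha_k\,\delta C_k .
\end{equation}
The last step uses $\sum_k\alpha_k\delta\Psi_k=\Omega\,\partial_r(r^{n+2}p\,\delta\psi)$. Equations~\eqref{eq:ADT}, \eqref{eq:KNint} and \eqref{eq:Thetaint} give
\begin{equation}
\label{eq:dQ}
\delta Q[\xi]=\delta M+\sum_kC_k\,\delta\alpha_k .
\end{equation}

Suppose that the $C_k$ are functions of $M$, the $\alpha_k$ and finitely many of their time derivatives. The one-form \eqref{eq:dQ} is closed exactly when the $C_k$ depend only on the couplings and are locally the gradient of a function $M_0(\alpha)$. Then $Q[\xi]=M+M_0(\alpha)$. Requiring zero energy for the maximally symmetric vacua, which have $M=0$, leaves the unique choice $C_k=0$. We adopt it from now on. Thus $M(v)$ is the ADT mass and the $\alpha_k(v)$ are the gauge charges, at every radius and every time.

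For $D=4$ and $K=1$, the solution reads
\begin{equation}
\label{eq:4D}
f=1-\frac{2GM}r+\frac\Lambda3r^2+\frac{\dot G}Gr,\qquad
A_1^r=\frac{2GM}{r^2}-\frac43\Lambda r-\frac{3\dot G}G,\qquad A_0^r=\frac r3 .
\end{equation}
For constant parameters this is the solution of Ref.~\cite{KimNam}, in the integrable sector chosen there. The flux is $\mathcal F=F_0-F_2r^2+F_3r^3$, with
\begin{equation}
F_0=\frac{\partial_v(\sqrt G\,M)}{\sqrt G},\qquad F_2=\frac{3\dot G^2}{4G^3},\qquad F_3=-\frac{\partial_v(G\Lambda)}{6G^2}.
\end{equation}
Minimizing over $r$ shows that $\rho\ge0$ for all $r>0$ exactly when $F_0\ge0$, $F_3\ge0$ and $27F_0F_3^2\ge4F_2^3$. Given any smooth $G(v)>0$ with $\dot G$ of compact support, these conditions can be met by letting $G\Lambda$ decrease slightly and $\sqrt G M$ increase fast enough. So $G$ can be raised or lowered by any amount without violating the null energy condition anywhere.

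\section{Time-dependent first law and Smarr formula}
\label{sec:first}

By Eq.~\eqref{eq:A}, $\Psi_k=\oint\xi_\mu A_k^\mu\,\dd\mathcal A$ is the gauge potential of the sphere $(v,r)$. In particular, $\Psi_0=\Omega r^{n+1}/(n+1)$ is the volume $V$, and $\Psi_1/16\pi$ is the potential $\Phi$ conjugate to $G^{-1}$. Equation~\eqref{eq:flux} is therefore an exact balance law on every sphere:
\begin{equation}
\label{eq:first}
\dot M=\mathcal F+\Phi\,\frac{\dd G^{-1}}{\dd v}-V\dot P+\sum_{k\ge2}\Psi_k\dot\alpha_k .
\end{equation}
The mass changes by the energy flux of the dust plus the work done by the gauge fields.

The Smarr formula follows from Eq.~\eqref{eq:KNint}. The Wald entropy of a horizon of radius $r$ is~\cite{JacobsonMyers}
\begin{equation}
\label{eq:S}
S(r,\alpha)=4\pi\Omega r^np(r^{-2})=4\pi\Omega\sum_kkc_k\alpha_kr^{m_k}.
\end{equation}
Evaluating Eq.~\eqref{eq:KNint} on an apparent horizon, where $f=0$, gives
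\begin{equation}
\label{eq:smarr}
M=\frac{f'}{4\pi}S+\Phi G^{-1}-PV+\sum_{k\ge2}\Psi_k\alpha_k-\frac1{2\pi}\sum_k\frac{\partial S}{\partial\alpha_k}\dot\alpha_k .
\end{equation}
This holds at every instant, however fast the couplings change.

To relate $\mathcal F$ to heat, consider the static black hole that would remain if the inflow stopped at time $v$. It has the same $M$ and $\alpha_k$. Its metric function $\bar f=1-r^2\bar\psi$ solves $\Omega r^{n+1}h(\bar\psi)=M$, and we denote its potentials by $\bar\Psi_k$. Let $r_h(v)$ be its horizon radius, $\kappa=\bar f'(r_h)/2$, $T=\kappa/2\pi$ and $S=S(r_h,\alpha)$. We assume $\kappa>0$ and $u(r_h^{-2})>0$. Differentiating $\Omega r^{n+1}h(\bar\psi)=M$ with respect to $r$ and using
\begin{equation}
\label{eq:psiprime}
r\bar\psi'\big|_{r_h}=-\frac{2(1+\kappa r_h)}{r_h^2},
\end{equation}
one finds that the function $M(r_h,\alpha)=\Omega r_h^{n+1}h(r_h^{-2})$ obeys
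\begin{equation}
\label{eq:static}
\frac{\partial M}{\partial r_h}=2\kappa\,\Omega r_h^{n-1}u=T\frac{\partial S}{\partial r_h},\qquad
\frac{\partial M}{\partial\alpha_k}-T\frac{\partial S}{\partial\alpha_k}=\bar\Psi_k(r_h).
\end{equation}
This is the comparison law $\delta M=T\delta S+\sum_k\bar\Psi_k\delta\alpha_k$ of Ref.~\cite{KRT2}. We apply it along the curve $(M(v),\alpha_k(v))$ and subtract Eq.~\eqref{eq:first} at $r=r_h(v)$. With $\mathcal F_h=\mathcal F(v,r_h)$, the result is the exact relation
\begin{equation}
\label{eq:heat}
T\dot S=\mathcal F_h+\mathcal J,\qquad \mathcal J=\sum_k\big(\Psi_k-\bar\Psi_k\big)_{r_h}\dot\alpha_k .
\end{equation}

Solving Eq.~\eqref{eq:master} for small currents $\dot\alpha_k$ gives
\begin{equation}
\label{eq:psi1}
\psi=\bar\psi+\frac{2\hat p(\bar\psi)}{r\,u(\bar\psi)}+O(\dot\alpha^2).
\end{equation}
By the implicit function theorem, the remainder is smooth in $r$. Substituting into Eq.~\eqref{eq:Psi}, we obtain Ohm's and Joule's laws,
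\begin{equation}
\label{eq:ohm}
\big(\Psi_j-\bar\Psi_j\big)_{r_h}=\sum_k\mathcal R_{jk}\dot\alpha_k+O(\dot\alpha^2),\qquad
\mathcal J=\sum_{j,k}\mathcal R_{jk}\dot\alpha_j\dot\alpha_k+O(\dot\alpha^3),
\end{equation}
with the symmetric resistance matrix
\begin{align}
\mathcal R_{jk}&=2\Omega\,jk\,c_jc_k\,\partial_r\!\left[\frac{r^{n+1}\bar\psi^{\,j+k-2}}{u(\bar\psi)}\right]_{r_h}\nonumber\\
&=\frac{2\mathcal A}{u}\,e_je_k\Big[n+1-2(1+\kappa r_h)(j+k-2-\omega)\Big].
\label{eq:R}
\end{align}
Here $\mathcal A=\Omega r_h^n$ and $e_k=kc_kr_h^{2-2k}$, while $u$ and $\omega=\psi\,\partial_\psi u/u$ are evaluated at $\psi=r_h^{-2}$. These laws are the counterparts for coupling charges of the electromagnetic horizon resistivity of Damour and Znajek~\cite{Damour,Znajek}. Since $e_0=0$, the pressure meets no resistance.

If a fixed path of black holes is traversed in a time $\Delta v$, then $\int\mathcal J\,\dd v=O(1/\Delta v)$. In the slow limit, the absorbed energy $\mathcal F_h\,\dd v$ becomes $T\dd S$ and $\Psi_k$ becomes $\bar\Psi_k$. The comparison law is then the first law of a process.

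For $K=1$, Eq.~\eqref{eq:master} is linear in $\psi$, so Eq.~\eqref{eq:ohm} has no remainder. In terms of $G^{-1}$,
\begin{equation}
\label{eq:RG}
\Phi=\bar\Phi+\mathcal R_G\frac{\dd G^{-1}}{\dd v},\qquad
T\dot S=\mathcal F_h+\mathcal R_G\left(\frac{\dd G^{-1}}{\dd v}\right)^2,\qquad
\mathcal R_G=\frac{(D-1)\,G\mathcal A}{8\pi(D-2)} .
\end{equation}
In four dimensions $\bar\Phi=(r_h-\Lambda r_h^3)/4$ and $\mathcal R_G=3Gr_h^2/4$, and the slow limits of Eqs.~\eqref{eq:first} and \eqref{eq:smarr} are the two relations in Eq.~\eqref{eq:KN}.

For $K\ge2$, the bracket in Eq.~\eqref{eq:R} is affine in $j+k$, so $\mathcal R_{jk}$ has rank at most two. For distinct $j,k\ge1$,
\begin{equation}
\label{eq:minor}
\mathcal R_{jj}\mathcal R_{kk}-\mathcal R_{jk}^2=-\left[\frac{4\mathcal A}{u}\,e_je_k(1+\kappa r_h)(j-k)\right]^2<0 .
\end{equation}
Hence the matrix has exactly one positive and one negative eigenvalue, for all values of the couplings.

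The signs are explicit on a Schwarzschild--AdS black hole, where $\alpha_k=0$ for $k\ge2$. There $u=n\alpha_1$, $\omega=0$ and $2(1+\kappa r_h)=(n+1)(1+r_h^2/L^2)$, with $L$ the AdS radius. Thus
\begin{equation}
\label{eq:Rkk}
\mathcal R_{kk}=\frac{2(n+1)\mathcal A\,e_k^2}{n\alpha_1}\left[1-2(k-1)\left(1+\frac{r_h^2}{L^2}\right)\right].
\end{equation}
Therefore $G^{-1}$ has positive resistance, and every higher Lovelock coupling has negative resistance.

\section{Second law}
\label{sec:second}

For $K=1$ and $G>0$, the second law holds without any symmetry, by the argument known from $f(R)$ and Brans--Dicke gravity~\cite{JKM,Kang}. Let $\ell^\mu$ be tangent to a generator of the event horizon, with affine parameter $\tau$, expansion $\theta$ and shear $\sigma_{ij}$. Equation~\eqref{eq:metriceq} gives $2\alpha_1R_{\mu\nu}\ell^\mu\ell^\nu=2\partial_\tau^2\alpha_1+T_{\mu\nu}\ell^\mu\ell^\nu$. The entropy element $\dd\mathcal A/4G$ has expansion $\vartheta=\theta-\partial_\tau\ln G$, and the Raychaudhuri equation becomes
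\begin{equation}
\partial_\tau\vartheta=-\frac{\theta^2}n-\sigma_{ij}\sigma^{ij}-(\partial_\tau\ln G)^2-8\pi G\,T_{\mu\nu}\ell^\mu\ell^\nu .
\end{equation}
Suppose that $\rho\ge0$ on the horizon and that the black hole settles down, so $\vartheta\to0$ in the future. Then $\vartheta$ is non-increasing and hence non-negative. Generators that join the horizon only add entropy, so $\oint\dd\mathcal A/4G$ never decreases.

We now show that the second law fails for $K\ge2$. Call a static solution a \emph{regular AdS black hole} if $\kappa>0$, $\bar f>0$ for $r>r_h$, $\bar\psi$ has a negative limit at infinity, and $u(\bar\psi)>0$ for $r_h\le r\le\infty$. Schwarzschild--AdS black holes are examples. We start from any regular AdS black hole, with couplings $\alpha_k^{\rm in}$ and temperature $T_{\rm in}$. By Eq.~\eqref{eq:minor}, there is a vector $(x_1,\dots,x_K)$ such that
\begin{equation}
\Gamma\equiv-\sum_{j,k\ge1}\mathcal R_{jk}x_jx_k>0 .
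\end{equation}

Choose three smooth functions of $v$:
\begin{itemize}
\item a non-zero function $\chi$ of compact support;
\item a non-decreasing function $\zeta$ that vanishes at early times, such that $\dot\zeta$ has compact support and equals $1$ on the support of $\chi$;
\item a function $\eta\ge0$ of compact support, strictly positive on the support of $\dot\zeta$, with $\int\eta\,\dd v<\Gamma\int\dot\chi^2\dd v$.
\end{itemize}
For a constant $y\ge0$ and small $\epsilon>0$, define the process by
\begin{equation}
\label{eq:process}
\alpha_k=\alpha_k^{\rm in}+\epsilon x_k\chi\quad(k\ge1),\qquad \alpha_0=\alpha_0^{\rm in}-\epsilon y\zeta,\qquad \mathcal F_h=\epsilon^2\eta .
\end{equation}
All error estimates below are for $\epsilon\to0$ at fixed $y$. They are uniform on a compact interval of $v$ containing the support of $\eta$.

First, the solution exists on the whole exterior. Choose $r_0$ slightly below the initial $r_h$, so that $u(\bar\psi)>0$ for $r\ge r_0$, and set $s=1/r$. Equation~\eqref{eq:master} becomes
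\begin{equation}
h(\psi)-2s\,\hat p(\psi)=\frac M\Omega\,s^{n+1},\qquad 0\le s\le\frac1{r_0}.
\end{equation}
This interval is compact and $u>0$ on it. The implicit function theorem therefore gives $\psi$ as a smooth function of $(s,M,\alpha,\dot\alpha)$ on a neighbourhood of the initial values. By Eq.~\eqref{eq:Lk},
\begin{equation}
\mathcal L_k=c_k(n+1-s\partial_s)(n+2-s\partial_s)\psi^k ,
\end{equation}
so $|\mathcal L_k|\le B$ on a smaller neighbourhood, with $B$ independent of $y$ and $\epsilon$. By Eq.~\eqref{eq:static}, $r_h$ is a smooth function of $(M,\alpha)$. The last condition in Eq.~\eqref{eq:process} is then the ordinary differential equation
\begin{equation}
\dot M=\epsilon^2\eta+\sum_k\Psi_k(v,r_h)\dot\alpha_k ,
\end{equation}
whose solution stays within $O(\epsilon)$ of the initial mass. We thus have a smooth exact solution for all $v$ and all $r\ge r_0$. It is static at early and late times, and by continuity the final state is again a regular AdS black hole.

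Second, the entropy decreases. Since $\mathcal R_{0k}=0$, Eqs.~\eqref{eq:heat} and \eqref{eq:ohm} give $T\dot S=\epsilon^2(\eta-\Gamma\dot\chi^2)+O(\epsilon^3)$. Hence
\begin{equation}
\label{eq:decrease}
S_{\rm fin}-S_{\rm in}=\frac{\epsilon^2}{T_{\rm in}}\int\big(\eta-\Gamma\dot\chi^2\big)\dd v+O(\epsilon^3)<0 .
\end{equation}
All $\alpha_k$ with $k\ge1$ return to their initial values, and $\partial S/\partial r_h>0$. So the horizon area decreases as well.

Third, we locate the event horizon. Let $r_e(v)$ solve $\dot r_e=f(v,r_e)/2$ with $r_e=r_h$ at late times. No future-directed causal curve can cross $r_e$ outwards, and outgoing radial rays with $r>r_e$ reach infinity. Thus $r_e$ is the event horizon. From Eqs.~\eqref{eq:S} and \eqref{eq:psi1},
\begin{equation}
\dot S=4\pi\Omega r_h^{n-1}\big(u\,\dot r_h+r_h\hat p\big),\qquad
f(v,r_h)=-\frac{2r_h\hat p}{u}+O(\epsilon^2),
\end{equation}
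where $u$ and $\hat p$ are evaluated at $\psi=r_h^{-2}$. Since $\dot S=O(\epsilon^2)$, it follows that $\dot r_h=f(v,r_h)/2+O(\epsilon^2)$. Gronwall's inequality, applied backwards in $v$, gives
\begin{equation}
\label{eq:re}
r_e-r_h=O(\epsilon^2).
\end{equation}
Before the process the metric is static, and $r_e$ tends to the initial horizon as $v\to-\infty$.

Finally, we check the energy condition. Equations~\eqref{eq:Lk} and \eqref{eq:flux} give
\begin{equation}
\label{eq:Fprime}
\mathcal F'=\epsilon\,\Omega r^n\Big(y\dot\zeta-\dot\chi\sum_{k\ge1}x_k\mathcal L_k\Big).
\end{equation}
Outside the support of $\dot\zeta$ this vanishes, so $\mathcal F=\epsilon^2\eta\ge0$ at all radii. On that support, $\eta$ has a positive minimum. Equations~\eqref{eq:re} and \eqref{eq:Fprime} then give $\mathcal F(v,r_e)=\epsilon^2\eta+O(\epsilon^3)>0$. Hence $\rho\ge0$ on a neighbourhood of the event horizon, for every $y$. If
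\begin{equation}
y\ge B\,\max|\dot\chi|\sum_{k\ge1}|x_k| ,
\end{equation}
then also $\mathcal F'\ge0$, and $\rho\ge0$ throughout the exterior.

We have therefore proved the following. \emph{For $K\ge2$, every regular AdS black hole is the initial state of an exact solution that ends in another such black hole, with the same $G$ and higher Lovelock couplings, and with smaller area and Wald entropy. With $y$ large, the null energy condition holds on the event horizon and everywhere outside it. With $y=0$, it holds on a neighbourhood of the event horizon, all the couplings including $P$ are restored, and the mass decreases.} The last statement uses $T>0$. The case $y=0$ shows that no other entropy function increasing with $M$ at fixed couplings can obey a second law based on the energy condition at the horizon.

\section{Conclusion and discussion}
\label{sec:conclusion}

We have given the coupling charges of Lovelock gravity a carrier and solved the resulting spherical problem exactly. The mass and the couplings remain quasi-local ADT charges when they depend on time, and they obey the first law \eqref{eq:first} and the Smarr formula \eqref{eq:smarr}. Within the family \eqref{eq:action}, the second law holds for all dust of non-negative density if and only if $K=1$. In this sense $G^{-1}$ behaves like an electric charge: matter can bring it into a black hole, and the horizon dissipates its current. The higher couplings share its comparison law but not its second law.

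The failure occurs already in four dimensions, where the Gauss--Bonnet term is topological for constant $\alpha_2$. (The thermodynamic role of this term is discussed in Ref.~\cite{LiskaKubiznak}.) For constant $G$, Eqs.~\eqref{eq:master} and \eqref{eq:Rkk} give
\begin{equation}
f=1-\frac{2GM-\Lambda r^3/3}{r-64\pi G\dot\alpha_2},\qquad
\mathcal R_{22}=-\frac{1024\pi^2G}{r_h^2}\big(3+2\Lambda r_h^2\big).
\end{equation}
A pulse of Gauss--Bonnet charge of zero total can thus turn a Schwarzschild--AdS black hole into one with the same $G$ and a smaller area. No change of horizon topology is involved, in contrast to the violations found in mergers~\cite{JacobsonMyers,SarkarWall}.

The effect is quadratic in the currents, so it is consistent with the linearized second law~\cite{Wall}. It also does not conflict with the effective field theory result of Ref.~\cite{HKR}, where the scalar has a canonical kinetic term. Instead, Eq.~\eqref{eq:heat} states what a carrier must supply. To quadratic order, the entropy is non-decreasing exactly when $\mathcal F_h\ge-\sum_{j,k}\mathcal R_{jk}\dot\alpha_j\dot\alpha_k$. In the four-dimensional example, a kinetic term that ensures $T_{vv}\ge Z\dot\alpha_2^2$ guarantees this when $Zr_h^4\ge256\pi G(3+2\Lambda r_h^2)$. For a fixed $Z$, the guarantee covers only sufficiently large black holes.

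Our exact results concern Lovelock gravity with spherical symmetry and ingoing dust, whereas the stationary laws of Refs.~\cite{HajianTekin,Mou} allow rotation and more general Lagrangians. The solutions of Sec.~\ref{sec:second} are controlled on the exterior and on a neighbourhood of the horizon, and we make no claim about the deep interior. The resistance matrix of rotating black holes, and of theories outside the Lovelock class, remains to be found.

\end{document}
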